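\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Periodic Bounces and the Exact Range of the Sharp Crossover in Minisuperspace Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the nucleation rate of a minisuperspace model passes directly from vacuum tunneling to thermal activation. For thin-wall bubbles in $N\ge2$ space dimensions this happens if and only if $N\le 8$. The borderline case also settles the isoperimetric problem in a slab of ${\bf R}^9$, the dimension left open by Pedrosa and Ritor\'e. For the closed de Sitter model with a fluid $p=w\rho$ we prove, for all $N$ and $w$ giving a barrier, that the period of the bounce is constant or has at most one critical point. The complete phase diagram follows in closed form. Both results rest on the fact that the Mellin transform of the period is a ratio of gamma functions.
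\end{abstract}

\maketitle

\section{Introduction}

A metastable state decays by tunneling at low temperature and by activation over the sphaleron at high temperature. What happens in between is governed by the period $\beta(E)$ of the periodic bounce of energy $E$. A decreasing period gives a continuous (second-order) crossover \cite{Affleck}, while other shapes can give first-order transitions \cite{Chudnovsky}. The usual criteria \cite{Gorokhov} test the period near the sphaleron only. They cannot tell whether bounces of intermediate energy ever dominate.

Liang, M\"uller-Kirsten, Zhang, Shurgaia, Kou and Park \cite{Liang} studied two minisuperspace models: the thin-wall bubble with $N=2,3$, treated earlier by Garriga \cite{Garriga} (see also \cite{Mukaida}), and the closed de Sitter universe with $N=3$. From elliptic integrals, plots and the local criterion they concluded that the period increases with energy. The rate then passes directly from the zero energy bounce to the sphaleron. We call such a crossover \emph{sharp}.

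The general versions of both problems have been pursued in other fields. Thin-wall periodic bounces are the Delaunay unduloids of ${\bf R}^{N+1}$. Pedrosa and Ritor\'e \cite{PR} proved that unduloids never solve the isoperimetric problem in a slab for $N\le7$, and sometimes do for $N\ge9$. The case $N=8$ was still listed as open in 2026 \cite{Bruera}. The numerical study of Koiso and Miyamoto \cite{KM} shows why it is delicate: for $N=8$ the period is not monotonic and some unduloids are stable.

The cosmological model with a fluid is equivalent, for $w\ne1$, to the oscillator $\ddot u=u^q-u^p$. Extending Ref.~\cite{MY}, Ma\~nosas, Rojas and Villadelprat \cite{MRV1,MRV2} proved that its period is monotonic in part of the $(p,q)$ plane. They also analyzed both ends of the energy range (see further \cite{Rojas}), but left the global bifurcation diagram as a conjecture.

Here we decide the question of sharpness for both models in every dimension. The tools are classical. Gamma ratios as moment functions and their exponential representation are treated in Refs.~\cite{MP,KP}, and the former were recently applied to a different class of period functions \cite{WuLi}. The contour of Sec.~IV is of the kind used for stable laws \cite{Kanter}, and the counting of zeros is a variation diminishing argument \cite{Karlin}.

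In Sec.~II we define the models and give a global criterion for sharpness. In Sec.~III we show that bubble nucleation is sharp exactly for $N\le8$, and deduce the isoperimetric result. In Sec.~IV we classify the cosmological models and the oscillators.

\section{The periodic bounce and quantum tunneling at finite energy}

Let $U_0$ be the barrier height and $e^{-W(E)}$ the tunneling probability, so that $\beta=-W'$ and $W(U_0)=0$. As in Ref.~\cite{Liang} we average with the Boltzmann factor and work to exponential accuracy. The rate is then $e^{-S(T)}$ with
\begin{equation}
S(T)=\min_{0\le E\le U_0}\left[W(E)+E/T\right].\label{S}
\end{equation}
The crossover is sharp if, for every $T$, the minimum is attained only at $E=0$ or $E=U_0$. Write
\[
\beta_0=\beta(0),\qquad \beta_s=\beta(U_0),\qquad \bar\beta=W(0)/U_0 .
\]
Thus $\bar\beta$ is the mean of the period over energy. Sharpness is equivalent to
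\begin{equation}
G(E)\equiv W(E)-\bar\beta\,(U_0-E)=\int_0^E(\bar\beta-\beta)\,dE'>0,\qquad 0<E<U_0.\label{G}
\end{equation}
Indeed, eq.~(\ref{G}) gives
\begin{equation}
W(E)+E/T>\min\{W(0),\,U_0/T\}\label{min}
\end{equation}
for all $T$, and the converse follows on taking $T=1/\bar\beta$.

Since $G$ vanishes at both ends, a necessary condition for eq.~(\ref{G}) is
\begin{equation}
\beta_0\le\bar\beta\le\beta_s.\label{ends}
\end{equation}
A sufficient condition is that $\bar\beta-\beta$ change sign just once, from positive to negative. If $\beta$ has at most one critical point, eq.~(\ref{ends}) forces this pattern and is therefore also sufficient.

The first model is a bubble of radius $r$, wall tension $\sigma$ and vacuum energy difference $\epsilon$. Let $S_N$ be the area of the unit $N$-sphere. In units with $N\sigma/\epsilon=1$ and $\sigma S_{N-1}=1$ the Hamiltonian is $(p^2+r^{2N-2})^{1/2}-r^N$. Hence
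\begin{equation}
W(E)=2\int_{r_-}^{r_+}\sqrt{r^{2N-2}-(E+r^N)^2}\;dr,\label{W}
\end{equation}
where $r_\pm$ are the turning points. The sphaleron lies at $r=(N-1)/N$, and
\begin{equation}
U_0=\frac{(N-1)^{N-1}}{N^N},\qquad \beta_s=\frac{2\pi\sqrt{N-1}}{N},\qquad W(0)=B\!\left(\frac N2,\frac32\right),\label{data}
\end{equation}
with $B$ the Euler beta function.

The second model is a closed Robertson--Walker universe with scale factor $\xi$ and vacuum energy $\rho_v>0$. It contains a fluid $p=w\rho$ of density $\rho=E/(S_N\xi^{N(1+w)})$. We choose the lapse $\xi^{Nw}$, for which time is conjugate to $E$ \cite{Schutz}. The Friedmann equation becomes $\frac12M\dot\xi^2+V=E$, with
\begin{equation}
M=m_0\,\xi^{N(1-w)-2},\qquad V=\frac{m_0}{2}\,\xi^{N(1+w)-2}-\eta\,\xi^{N(1+w)} .
\end{equation}
Here $m_0=N(N-1)S_N/8\pi G_N$ and $\eta=S_N\rho_v$. There is a barrier when $N(1+w)>2$. The model of Ref.~\cite{Liang} is the dust case $N=3$, $w=0$, and we keep its prescription (\ref{S}), with $W=2\int\sqrt{2M(V-E)}\,d\xi$.

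Put $z=2\eta\xi^2/m_0$ and rescale energy and time by constants. The period becomes
\begin{equation}
\beta(E)=\int_{z_-}^{z_+}\frac{z^{c-1}\,dz}{\sqrt{\psi(z)-E}},\qquad \psi(z)=z^A(1-z),\label{beta}
\end{equation}
where
\begin{equation}
A=\frac{N(1+w)}2-1>0,\qquad c=\frac{N(1-w)}4,\qquad U_0=\frac{A^A}{(A+1)^{A+1}}.\label{Ac}
\end{equation}
The three periods in eq.~(\ref{ends}) are
\begin{equation}
\beta_0=B\!\left(c-\tfrac A2,\tfrac12\right),\quad
\bar\beta=\frac{2}{U_0}B\!\left(c+\tfrac A2,\tfrac32\right),\quad
\beta_s=\pi\sqrt{\frac2{A+1}}\left(\frac{A}{A+1}\right)^{c-\frac{A+1}2}.\label{three}
\end{equation}
Here $\beta_0=\infty$ if $c\le A/2$, while $\bar\beta$ is always finite because $c+A/2=(N-1)/2$.

Below, a hat denotes the Laplace transform in a variable $t\ge0$, and $*$ denotes convolution on $[0,t]$.

\section{Crossover from quantum tunneling to thermal activation -- bubble nucleation}

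We prove that \emph{for integer $N\ge2$ the thin-wall crossover is sharp if and only if $N\le8$.}

\subsection{An exact formula for the period}

In the Mellin transform of eq.~(\ref{W}) substitute $E=r^{N-1}(k-r)$, with $0<r<k<1$. The square root becomes $r^{N-1}\sqrt{1-k^2}$, and both integrations give beta functions:
\[
\int_0^{U_0}E^{\mu-1}W\,dE=B\big(\mu,(N-1)(\mu+1)+1\big)\,B\!\left(\tfrac{N(\mu+1)}2,\tfrac32\right).
\]
Set $E=U_0e^{-Nt}$, $Y(t)=\beta/\beta_s$ and $N'=N/(N-1)$. An integration by parts and the duplication formula give
\begin{equation}
\Phi(s)\equiv s\hat Y(s)=\frac{2^{s+1}U_0^{-s/N}}{\beta_s}\,
\frac{\Gamma(\frac sN+1)\,\Gamma(\frac s{N'}+1)\,\Gamma(\frac s2+1)^2}{(s+1)\,\Gamma(s+1)^2}.
\end{equation}
By definition $\Phi(\infty)=1$ and $\Phi(N)=\bar\beta/\beta_s$.

Binet's formula reads
\[
\ln\Gamma\!\left(\frac sa+1\right)=\left(\frac sa+\frac12\right)\ln\frac sa-\frac sa+\frac12\ln2\pi+\int_0^\infty e^{-st}\,b(at)\,\frac{dt}t,
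\]
where
\begin{equation}
b(x)=\frac1{e^x-1}-\frac1x+\frac12=\sum_{k\ge1}\frac{2x}{x^2+4\pi^2k^2}.\label{b}
\end{equation}
This rescaled Langevin function is positive, increasing and concave for $x>0$, with $b'(0)=1/12$. We also use $\ln(1+1/s)=\int_0^\infty e^{-st}(1-e^{-t})\,dt/t$. The elementary terms cancel, and we obtain $\Phi=e^{\hat\nu}$, where $\nu=\varphi/t$ and
\begin{align}
\varphi(t)&=b(Nt)+b(N't)+\left(\frac1t-\frac1{\sinh t}\right)-1+e^{-t}\label{phi1}\\
&=\frac1{e^{Nt}-1}+\frac1{e^{N't}-1}-e^{-t}\coth t.\label{phi2}
\end{align}
The function $\nu$ is bounded. Expanding the exponential therefore gives the convergent series
\begin{equation}
Y(t)=1+\sum_{k\ge1}\frac1{k!}\int_0^t\nu^{*k}(u)\,du.\label{Y}
\end{equation}
In particular
\begin{equation}
Y'(0)=\nu(0)=\frac{N^2-10N+10}{12(N-1)}.
\end{equation}
The local first-order condition $Y'(0)<0$ thus holds only for $N\le8$. This corrects eq.~(37) of Ref.~\cite{Liang}, which is satisfied for every $N$. The conclusion drawn there for $N=2,3$ is unaffected.

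We need two consequences of this representation.

(i) \emph{If $\nu\le\nu_1$ with $\nu_1$ bounded, then $Y\le Y_1$, where $Y_1$ is the series (\ref{Y}) formed with $\nu_1$.} Indeed,
\[
Y_1=Y+Y*\sum_{k\ge1}(\nu_1-\nu)^{*k}/k!,
\]
and $Y>0$ because it is a period.

(ii) \emph{If $\varphi<0$ for all $t>0$, the crossover is sharp.} For $0\le\lambda\le1$ let $Y^{(\lambda)}$ be the series (\ref{Y}) formed with $\lambda\nu$. Its transform is $\Phi^\lambda/s$. Differentiating in $s$ gives
\[
t\,Y^{(\lambda)}=(1+\lambda\varphi)*Y^{(\lambda)} .
\]
By eq.~(\ref{phi1}), $\varphi>-1$. Since $Y^{(\lambda)}(0)=1$, the right side would be positive at a first zero of $Y^{(\lambda)}$. Hence $Y^{(\lambda)}>0$.

Now define
\[
m(t)=\frac{G(E)}{\beta_sE}=\Phi(N)-N\!\int_0^\infty\! e^{-Nu}\,Y(t+u)\,du,\qquad
n(t)=\int_0^\infty\! e^{-Nu}\,\nu(t+u)\,du .
\]
We have $\hat n(s)=-[\hat\nu(s)-\hat\nu(N)]/(s-N)$, and
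\[
\hat m(s)=N\,\frac{\Phi(s)-\Phi(N)}{s(s-N)}=-N\,\hat n(s)\int_0^1\Phi(N)^{1-\lambda}\,\frac{\Phi(s)^\lambda}{s}\,d\lambda .
\]
Therefore $m=-N\int_0^1\Phi(N)^{1-\lambda}\,n*Y^{(\lambda)}\,d\lambda$. This is positive for $t>0$ because $n<0$, which proves eq.~(\ref{G}).

\subsection{The borderline dimension $N=8$}

Here statement (ii) does not apply, and we use (i). The decimal numbers below are values of the elementary expressions displayed. From eq.~(\ref{data}),
\begin{equation}
\frac{\bar\beta}{\beta_s}=\frac{32}{315}\,\frac{8^8}{7^7}\,\frac{4}{\pi\sqrt7}=0.99594\ldots\label{ratio}
\end{equation}
We show that $Y$ decreases on $[0,0.1]$ and stays below this value for $t\ge0.1$.

\emph{Large $t$.} Eq.~(\ref{phi2}) can be rearranged as
\[
(e^{8t/7}-1)\,\varphi=1+\frac{e^{8t/7}-1}{e^{8t}-1}-(e^{t/7}-1)\coth t-\frac{1+e^{-2t}}{1+e^{-t}} .
\]
For $t\ge1$ the right side is at most
\[
1+e^{-48/7}-\tfrac17\coth1-(2\sqrt2-2)<1.002-0.187-0.828<0 .
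\]
Thus $\nu<0$ for $t\ge1$.

\emph{An upper bound on $[0,1]$.} In eq.~(\ref{phi1}) insert the series (\ref{b}) and
\[
\frac1t-\frac1{\sinh t}=\sum_{k\ge1}\frac{2(-1)^{k-1}\,t}{t^2+\pi^2k^2}.
\]
Keep the $k=1$ term of $b(8t)$ exactly. In every other term write
\[
\frac1{a+x}=\frac1a-\frac x{a^2}+\frac{x^2}{a^3}-\frac{x^3}{a^3(a+x)},\qquad x\propto t^2,
\]
and drop the remainder. This increases each sum. For the alternating sum it does so because the remainders decrease with $k$. Finally, bound $e^{-t}$ above by its Taylor polynomial of degree six. The result is
\[
\nu\le\frac4{\pi^2+16t^2}+a_0+\frac t2+a_2t^2+\frac{t^3}{24}+a_4t^4+\frac{t^5}{720},
\]
with
\begin{align*}
a_0&=-\frac1{14}-\frac4{\pi^2}=-0.47671\ldots,\\
a_2&=\frac{64}{\pi^4}-\frac{8^3+(8/7)^3}{720}-\frac7{360}-\frac16=-0.24227\ldots,\\
a_4&=\frac{8^5+(8/7)^5}{30240}-\frac{1024}{\pi^6}+\frac{31}{15120}-\frac1{120}=0.01225\ldots
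\end{align*}
Hence, on $[0,1]$,
\begin{equation}
\nu\le\bar\nu\equiv\frac4{\pi^2+16t^2}-0.4767+\frac t2-0.2422\,t^2+\frac{t^3}{24}+0.0137\,t^4 .
\end{equation}
The primitive of $\bar\nu$ is
\[
L(t)=\frac1\pi\arctan\frac{4t}\pi-0.4767\,t+\frac{t^2}4-\frac{0.2422}3\,t^3+\frac{t^4}{96}+0.00274\,t^5 .
\]
We need the following values, rounded to the nearest integer:
\[
\begin{array}{c|rrrrrrr}
t&\quad0.1&\quad0.23&\quad0.24&\quad0.4&\quad0.65&\quad0.66&\quad1\\ \hline
10^5\,\bar\nu&&-69&64&938&39&-8&\;-891\\
10^5\,L&-494&&-669&&-416&&
\end{array}
\]

The third derivative of the polynomial $(\pi^2+16t^2)\bar\nu$ exceeds $50.46-89.76\,t+40\,t^2$ for $t\ge0$. This quadratic has negative discriminant. So $\bar\nu$ has at most three zeros in $[0,1]$, counted with multiplicity. It is negative at both ends, and by the table it has exactly two zeros,
\[
t_a\in(0.23,0.24),\qquad t_b\in(0.65,0.66).
\]

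On $[0,1]$ we have $|\bar\nu''|\le128/\pi^4+0.49<2$. On an interval of length $\ell$, therefore, $\bar\nu$ differs from its chord by at most $\ell^2/4$. In particular $|\bar\nu|<10^{-3}$ on the two short intervals containing $t_a$ and $t_b$. The table then gives
\begin{equation}
L(t_a)>-0.00671,\qquad L(t_b)<-0.00414,\qquad \max_{[t_a,t_b]}\bar\nu<0.026.\label{Lb}
\end{equation}

\emph{The range $t\ge0.1$.} Let $\nu_1=\bar\nu$ on $[0,t_b]$ and $\nu_1=0$ beyond. Then $\nu\le\nu_1$ everywhere, and
\[
\kappa\equiv\int_0^\infty|\nu_1|\,dt=L(t_b)-2L(t_a)<0.0093 .
\]
For $t\ge0.1$ we have $\int_0^t\nu_1\le\max\{L(0.1),L(t_b)\}<-0.00414$. The terms with $k\ge2$ in the series for $Y_1$ sum to at most $e^\kappa-1-\kappa<0.00005$. By (i) and eq.~(\ref{ratio}),
\begin{equation}
Y(t)<0.99591<\bar\beta/\beta_s,\qquad t\ge0.1 .
\end{equation}

\emph{The range $t\le0.1$.} The same expansions, stopped at lower order, give
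\[
-\tfrac1{14}+\tfrac t2-t^2\le\nu\le-\tfrac1{14}+\tfrac t2 .
\]
Thus $-1/14\le\nu<-0.02$, and $|\nu^{*k}|\le14^{-k}t^{k-1}/(k-1)!$. Eq.~(\ref{Y}) yields
\[
Y'<-0.02+\tfrac1{14}\left(e^{1/140}-1\right)<0 .
\]

It follows that $\bar\beta-\beta$ changes sign exactly once as $E$ increases, from positive to negative. The crossover is sharp for $N=8$.

\subsection{The other dimensions}

We now indicate the dimension by a subscript. The function $u\mapsto1/(e^{t/u}-1)$ is convex, because its derivative $t^{-1}[(t/2u)/\sinh(t/2u)]^2$ increases with $u$. In eq.~(\ref{phi2}) it is evaluated at $u=1/N$ and $u=1-1/N$. Hence $\nu_N(t)$ increases with $N$ for $N\ge2$.

Outside $[t_a,t_b]$ this gives $\nu_7\le\nu_8<0$. Inside that interval $8t<5.28$, and the concavity of $b$ gives
\[
\nu_8-\nu_7=\frac{b(8t)-b(7t)}t-\frac{b(7t/6)-b(8t/7)}t\ge b'(5.28)-\frac1{504}>0.028 .
\]
Here $b'(x)=x^{-2}-\frac14\sinh^{-2}(x/2)$, so that $b'(5.28)=0.0307\ldots$. By eq.~(\ref{Lb}), $\nu_7<0$ there too. Thus $\varphi_N<0$ for $2\le N\le7$, and the crossover is sharp by (ii).

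For $N\ge9$, eq.~(\ref{data}) gives
\[
\frac{\bar\beta}{\beta_s}=\frac{\sqrt N}{2\sqrt\pi}\,\frac{\Gamma(\frac N2+1)}{\Gamma(\frac N2+\frac32)}\left(\frac N{N-1}\right)^{N-\frac12}>\frac{e}{2\sqrt\pi}\,\frac{\sqrt{N(2N+1)}}{N+1}.
\]
We used $(1+1/x)^{x+1/2}>e$ and Watson's inequality $\Gamma(x+1)/\Gamma(x+\frac12)>\sqrt{x+1/4}$ \cite{Watson}, both valid for $x>0$. The lower bound increases with $N$ and equals $1.002\ldots$ at $N=9$. So eq.~(\ref{ends}) fails. Then $G<0$ near $U_0$, and bounces with $0<E<U_0$ dominate for temperatures near $1/\bar\beta$. This completes the proof. The last step is the counterpart of the known minimizing unduloids for $N\ge9$ \cite{PR}.

\subsection{The isoperimetric problem in a slab}

Consider regions of prescribed volume in $[0,h]\times{\bf R}^N$, and minimize the boundary area not lying on the walls. Minimizers exist. Their free boundary is a hemisphere centered on a wall, a cylinder orthogonal to the walls, or half a period of an unduloid \cite{PR}. We show that \emph{for $2\le N\le8$, and in particular in ${\bf R}^9$, only hemispheres and cylinders occur.}

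Scale a given unduloid so that its principal curvatures sum to $N$. Its profile satisfies
\[
r^{N-1}(1+\dot r^2)^{-1/2}-r^N=E,\qquad 0<E<U_0 .
\]
It is therefore a periodic bounce, and $h=\beta(E)/2$. If ${\cal A}$ and ${\cal V}$ are its area and volume, ${\cal A}-N{\cal V}$ is the Euclidean action of half a period. Eq.~(\ref{min}) gives
\[
{\cal A}-N{\cal V}=\tfrac12S_{N-1}\,[W(E)+\beta E]>\tfrac12S_{N-1}\min\{W(0),\,\beta U_0\}.
\]
Maximizing over the radius shows that ${\cal A}-N{\cal V}\le\frac12S_{N-1}\beta U_0$ for every cylinder, and ${\cal A}-N{\cal V}\le\frac12S_{N-1}W(0)$ for every half-ball. So either the cylinder or the half-ball of the same volume has smaller area than the unduloid.

If the half-ball is too tall for the slab, cut it into layers of thickness $h$, the last possibly thinner. Place the layers side by side on one wall. This preserves both volume and free area. Hence the unduloid is never a minimizer.

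\section{de Sitter minisuperspace model}

We study eq.~(\ref{beta}) for all $A>0$ and all real $c$. Define
\begin{equation}
\Delta_0=(c-A)\left(c-\frac{3A+1}2\right),\qquad
\Delta_s=\left(c-A-\frac12\right)^2-\frac{A^2+A+1}{12}.
\end{equation}
These correspond to the local quantities found for the oscillator in Refs.~\cite{MRV1,MRV2}. At the two roots of $\Delta_0$, $12\Delta_s$ equals $(1-A)(2+A)$ and $(A-1)(2A+1)$. So they vanish together only at $(A,c)=(1,1)$ and $(1,2)$, where the period is constant. \emph{For all other parameters, exactly one of the following holds on $0<E<U_0$:}
\begin{enumerate}
\item[(a)] \emph{$\Delta_0\le0$, $\Delta_s\le0$, and $\beta'>0$ throughout;}
\item[(b)] \emph{$\Delta_0\ge0$, $\Delta_s\ge0$, and $\beta'<0$ throughout;}
\item[(c)] \emph{$\Delta_0<0<\Delta_s$, and $\beta$ has one critical point, a nondegenerate maximum;}
\item[(d)] \emph{$\Delta_s<0<\Delta_0$, and $\beta$ has one critical point, a nondegenerate minimum.}
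\end{enumerate}
The two constant-period cases are excluded in the proof.

\subsection{The two ends of the energy range}

Integrating first over $E$ gives
\[
\int_0^{U_0}E^{s-1}\beta\,dE=B\!\left(s,\tfrac12\right)B\!\left(c+A(s-\tfrac12),\,s+\tfrac12\right).
\]
With $E=U_0e^{-t}$ this becomes, for large $s$,
\begin{equation}
F(s)\equiv\beta_s+\int_0^\infty e^{-st}\,\frac{d\beta}{dt}\,dt=\sqrt\pi\,U_0^{-s}\,\frac{\Gamma(x)\,\Gamma(y)}{\Gamma(x+y-\frac12)},\label{F}
\end{equation}
where $x=s+1$ and $y=As+c-A/2$.

The period is analytic at the nondegenerate barrier top. The $1/s$ term of Stirling's expansion of $F$ therefore gives
\begin{equation}
U_0\,\beta'(U_0)=-\frac{\beta_s\,\Delta_s}{2A(A+1)}.\label{top}
\end{equation}

For the other end, let $s_*=\max\{-1,\frac12-c/A\}$. The gamma ratio is analytic for $s>s_*$, and $\Gamma(x)\Gamma(y)\to+\infty$ as $s\downarrow s_*$. At $s=s_*$,
\[
x+y-\tfrac12=\begin{cases}1-c/A,& c\le3A/2,\\ c-(3A+1)/2,& c\ge3A/2.\end{cases}
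\]
This number is at least $-\frac12$ and has the sign of $\Delta_0$. If $\Delta_0\ne0$, then $F$ diverges at $s_*$ with that sign.

Suppose also that $\beta'$ has finitely many zeros. Landau's theorem \cite{Widder} states that the Laplace transform of a function which is eventually of one sign is singular at its abscissa of convergence. So the integral in eq.~(\ref{F}) converges for $s>s_*$, and it can diverge at $s_*$ only with the eventual sign of $d\beta/dt$. Therefore
\begin{equation}
\operatorname{sgn}\beta'(E)=-\operatorname{sgn}\Delta_0\qquad\text{for small }E.\label{bottom}
\end{equation}

\subsection{At most one critical point}

We show in three steps that $\beta'$ has at most one zero, and that any zero is simple.

\emph{Step 1: $A\ge1$ and $0<c<\frac32(A+1)$.} First let $A>1$, and write $z=re^{i\theta}$ with $0<\theta<2\pi/(A+1)$. In this sector $\psi$ is real exactly when
\begin{equation}
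r=\frac{\sin A\theta}{\sin(A+1)\theta},\qquad\text{and then}\quad\psi=\frac{r^A\sin\theta}{\sin(A+1)\theta}.
\end{equation}
The requirement $r>0$ leaves two curves. Along each of them $\psi$ is strictly monotonic, since $\psi'\ne0$ off the real axis.

On the first curve, $0<\theta<\pi/(A+1)$, the value of $\psi$ rises from $U_0$ to $\infty$. The second curve, $\gamma$, runs from $z=0$ to infinity with
\begin{equation}
\frac\pi A<\theta<\frac{2\pi}{A+1}.\label{theta}
\end{equation}
On it $\psi=-v$, where $v$ increases with $\theta$ from $0$ to $\infty$. For $A=1$ the first curve is the same, and we take $\gamma$ to be the upper side of the negative axis, $\theta\equiv\pi$.

For $0<E<U_0$, then, $\psi-E$ has no zero in the region between the positive axis and $\gamma$. Take the branch of $(\psi-E)^{-1/2}$ which is positive on $(z_-,z_+)$. It is imaginary on the rest of the positive axis. It equals $-i(E-\psi)^{-1/2}$ on $(0,z_-)$, and by continuity $-i(v+E)^{-1/2}$ on $\gamma$.

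For $0<c<(A+1)/2$, Cauchy's theorem moves the integral of $z^{c-1}(\psi-E)^{-1/2}$ from the positive axis to $\gamma$. Taking real parts and integrating by parts, we find
\[
\beta(E)=\operatorname{Im}\int_\gamma\frac{z^{c-1}\,dz}{\sqrt{v+E}}=\frac1{2c}\int_0^\infty\frac{g(v)\,dv}{(v+E)^{3/2}},\qquad g=r^c\sin c\theta .
\]
Hence
\begin{equation}
\beta'(E)=-\frac3{4c}\int_0^\infty\frac{g(v)\,dv}{(v+E)^{5/2}}.\label{St}
\end{equation}
Since $r\sim v^{1/(A+1)}$ at infinity, both sides are analytic in $c$ for $0<\operatorname{Re}c<\frac32(A+1)$. So eq.~(\ref{St}) holds in the whole range of this step.

For $A=1$ the sign of $g$ is constant. For $A>1$, eq.~(\ref{theta}) shows that $c\theta/\pi$ increases from $c/A>0$ to $2c/(A+1)<3$. It passes through $1$ only if $c<A$, and through $2$ only if $c>A+1$. So $g$ changes sign at most once.

If $g$ does not change sign, $\beta'$ has no zero. If it changes sign at $v_0$, then at any zero of $\beta'$,
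\[
\beta''(E)=\frac{15}{8c}\int_0^\infty\frac{g(v)}{(v+E)^{5/2}}\left[\frac1{v+E}-\frac1{v_0+E}\right]dv .
\]
The integrand has a fixed sign, independent of $E$. Every zero of $\beta'$ is thus simple and is crossed in the same direction. There is at most one.

\emph{Step 2: $A\ge1$ and all other $c$.} Fix $E$, and put $\zeta=\ln z$ and $\zeta_\pm=\ln z_\pm$. Writing eq.~(\ref{beta}) as a loop integral around $[\zeta_-,\zeta_+]$ gives
\[
\beta'=\frac14\oint e^{c\zeta}\,(\psi-E)^{-3/2}\,d\zeta .
\]
After applying $(\partial_c-\zeta_-)(\partial_c-\zeta_+)$ the loop can be collapsed onto the segment:
\[
(\partial_c-\zeta_-)(\partial_c-\zeta_+)\,\beta'=\frac12\int_{\zeta_-}^{\zeta_+}\frac{(\zeta-\zeta_-)(\zeta-\zeta_+)\,e^{c\zeta}}{(\psi-E)^{3/2}}\,d\zeta<0 .
\]
Equivalently, $e^{-c\zeta_-}\beta'$ is a strictly concave function of $e^{c(\zeta_+-\zeta_-)}$.

At $c=A$ we have $g\le0$, so $\beta'\ge0$. Just inside either end of the range of Step 1, both $\Delta_0$ and $\Delta_s$ are positive. There Step 1 and eqs.~(\ref{top}), (\ref{bottom}) give $\beta'<0$ for every $E$. By concavity, $\beta'<0$ for all $c\le0$ and all $c\ge\frac32(A+1)$.

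\emph{Step 3: $A<1$.} The gamma ratio in eq.~(\ref{F}) is symmetric in $x$ and $y$. They are exchanged by
\begin{equation}
\tilde A=\frac1A,\qquad \tilde c=\frac{\frac32(A+1)-c}{A},\qquad \tilde s=As+c-\frac A2-1 .
\end{equation}
Since $\tilde U_0=U_0^{1/A}$, the function $F(s)$ is a positive constant times $\tilde F(\tilde s)$. By uniqueness of the Laplace transform, $d\beta/dt$ at $t$ equals $d\tilde\beta/d\tilde t$ at $\tilde t=t/A$, times a positive exponential factor. The bound on zeros therefore carries over from $\tilde A>1$.

If $\Delta_0\Delta_s\ne0$, statements (a)--(d) now follow from eqs.~(\ref{top}) and (\ref{bottom}). Suppose just one of the two factors vanishes. Its roots in $c$ are simple, so an arbitrarily small change of $c$ makes $\Delta_0\Delta_s>0$. A simple zero of $\beta'$ would survive this change, which is impossible. Hence $\beta'$ has no zero, and its sign is fixed by the nonzero factor. This completes the proof.

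\subsection{The phase diagram}

The minimizer in eq.~(\ref{S}) follows the lower convex envelope of $W$, and $W''=-\beta'$. In case (a) the crossover is sharp. In case (b) it is continuous, and the dominant energy reaches $U_0$ at $T=1/\beta_s$.

In cases (c) and (d) the crossover is sharp if and only if the explicit periods (\ref{three}) satisfy eq.~(\ref{ends}). Otherwise there is exactly one first-order jump. In case (c), where $W$ is first concave and then convex, the energy jumps from $0$ to an interior value and then rises continuously to $U_0$. In case (d) it first rises continuously and then jumps to $U_0$.

For $N=3$ we have
\[
\Delta_0=\frac{(9w-1)(6w+1)}8,\qquad \Delta_s=\frac{117w^2+21w-2}{24}.
\]
The roots of $\Delta_s$ are $w_\pm=(-7\pm3\sqrt{17})/78$, that is $w_-\approx-0.248$ and $w_+\approx0.069$. The classification is:
\begin{center}
\begin{tabular}{l|l|l}
equation of state & period & crossover\\ \hline
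$-1/3<w\le w_-$ & decreasing & continuous\\
$w_-<w<-1/6$ & one minimum & one jump\\
$-1/6\le w\le w_+$ & increasing & sharp\\
$w_+<w<1/9$ & one maximum & one jump\\
$w\ge1/9$ & decreasing & continuous
\end{tabular}
\end{center}
The entry $w=0$ proves the monotonicity observed in Ref.~\cite{Liang}.

The inequalities (\ref{ends}) hold strictly in case (a) and are strictly reversed in case (b). By continuity, each of the two intermediate windows contains both sharp and non-sharp crossovers. For $w$ slightly above $w_+$ the crossover is sharp, although the behaviour near the sphaleron suggests a second-order transition.

For dust in general dimension,
\[
\Delta_0=\frac{(N-2)(N-4)}8,\qquad \Delta_s=\frac{(N-1)(N-4)}{24}.
\]
So the crossover is sharp only for $N=3$. The period is constant for $N=4$, and the crossover is continuous for $N\ge5$. For radiation, $w=1/N$, we have $c=A/2$ and both $\Delta_0$ and $\Delta_s$ are positive. The crossover is then continuous in every dimension.

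\subsection{The two-power oscillator}

Consider finally the oscillations of $\ddot u=u^q-u^p$ about $u=1$, with $d=p-q>0$. For $q>-1$ the substitution $z\propto u^{d}$ gives eq.~(\ref{beta}) with $A=(q+1)/d$ and $c=1/d$. For $p<-1$ the substitution $z\propto u^{-d}$ gives it with $A=-(p+1)/d$ and $c=-1/d$.

For $q<-1<p$, take $z\propto u^d$. The potential is proportional to $z^{-a}(1+z)$, where $a=-(q+1)/d\in(0,1)$. Let $\Theta(h)$ be the period at rescaled energy $h>h_0=a^{-a}(1-a)^{a-1}$. Two beta integrals give
\[
s\int_{h_0}^\infty h^{-s-1}\,\Theta\,dh\;\propto\;\frac{\Gamma(x)\,\Gamma(y)}{\Gamma(x+y-\frac12)},
\]
now with $x=(1-a)(s+\frac12)-1/d$ and $y=a(s+\frac12)+1/d$. Put $h=h_0e^t$ and take $x-1$ as the Laplace variable. This is again eq.~(\ref{F}), with $A=a/(1-a)$ and $U_0^{a-1}=h_0$, so the argument of Step 3 applies.

Thus \emph{for all $p>q$ with $p,q\ne-1$, the period is constant or has at most one critical point, which is nondegenerate.} Together with (a)--(d), this determines the global diagram sought in Ref.~\cite{MRV2} away from the two lines with a logarithmic potential. On those lines we obtain, by continuity, only that the derivative of the period changes sign at most once.

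\section{Conclusions}

Thin-wall bubble nucleation passes directly from vacuum tunneling to thermal activation in two to eight space dimensions, and in no higher dimension. As a consequence, half-balls and cylinders are the only isoperimetric regions in a slab of ${\bf R}^9$. We have not counted the critical points of the thin-wall period; that count is known numerically \cite{KM} and is not needed here.

For the de Sitter model with a fluid, the shape of the period is fixed by the signs of two quadratic polynomials. The type of crossover then follows from three explicit periods. The sharp transition found in Ref.~\cite{Liang} depends on both the dimension and the matter content, and it is absent for radiation.

\end{document}
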